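\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Gm}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\gm}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\tm}{\times}
\newcommand{\sse}{\subseteq}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
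\title{Atiyah's filtration conjecture for Abelian groups and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $G$ be a finite group, with complex representation ring $R(G)$ and
augmentation ideal $I$.  There are two classical filtrations on $R(G)$.
Grothendieck's filtration $\gm^nR(G)$ is defined using exterior powers.  The
topological filtration $F^nR(G)$ consists of the virtual representations whose
class in $K^0BG$ vanishes on the $(2n-1)$-skeleton.  One always has
$\gm^nR(G)\sse F^nR(G)$, and Atiyah conjectured in 1961 that the two are
equal~\cite[Section 12]{at}.  In other words, the associated graded ring of
$K^0BG$ should be generated by Chern classes, and so should be computable from
representation theory alone.

The conjecture holds when the even integral cohomology of $G$ is generated by
Chern classes, and it is also known for elementary Abelian groups.  It is false
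in general: Weiss~\cite{we} showed that it fails for $A_4$, and Leary and
Yagita~\cite{leya} found counterexamples among $p$-groups.  The problem is thus
to decide which groups satisfy it.  See~\cite[Chapter 15]{to} and~\cite{ya} for
more recent work on this, and~\cite{ch} for calculations on the algebraic side.
In this paper we settle the problem for Abelian groups and for symmetric groups.
We prove the following.
\begin{enumerate}
 \item The conjecture holds for every finite Abelian group, so $F^nR(G)=I^n$
  for such groups (Theorem~\ref{thm-abelian}).
 \item For the symmetric group $S_m$, the index of $\gm^nR(S_m)$ in $F^nR(S_m)$
  is always a power of two (Theorem~\ref{thm-sym-odd}).  The conjecture itself
  holds if and only if $m\leq 5$ (Theorem~\ref{thm-sym}).
 \item The conjecture holds for $\GL_m(\F_q)$ at every odd prime not dividing
  $q$ (Theorem~\ref{thm-GL}).
\end{enumerate}
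To the best of our knowledge these statements are new, apart from special cases
such as those mentioned above.  The first does not reduce formally to the cyclic
case.  The cohomology of a product contains Tor terms, and these could raise the
filtration of a class above the value predicted by the K\"unneth isomorphism in
$K$-theory.

Our positive results use connective $K$-theory, which was studied for finite
groups by Bruner and Greenlees~\cite{brgr}.  We do not compute it.  Instead we
discard the Bott torsion after each product or wreath product, and show that
what is left is a module with a free resolution of length one.  The realisation
of such modules, and the use of sparseness at odd primes, are familiar
from~\cite{bo,wo}; induction over wreath products is used in a similar way for
Morava $K$-theory in~\cite{hkr}.  Our negative result uses a homomorphism of
$\lambda$-rings $R(S_m)\to R(Q_8)$ that is not induced by a homomorphism of
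groups.

Section~\ref{sec-notation} localises the problem at a prime and introduces a
third filtration, coming from complex cobordism.  Section~\ref{sec-modules}
contains the homological algebra, and Section~\ref{sec-tame} defines the class
of groups to which it applies.  We show that this class is closed under products
(Section~\ref{sec-abelian}), which disposes of Abelian groups, and under wreath
products (Section~\ref{sec-wreath}).  We treat general linear groups in
Section~\ref{sec-GL}, and pass from them to symmetric groups in
Section~\ref{sec-sym-odd}.  The counterexamples are in Section~\ref{sec-two}.

\section{Notation and conventions}\label{sec-notation}

Recall that $\gm^nR(G)$ is spanned by the products
$\gm^{i_1}(x_1)\dotsb\gm^{i_r}(x_r)$ with $x_j\in I$ and $\sum_ji_j\geq n$.  It
contains $I^n$, with equality when $G$ is Abelian.

We fix a prime $p$.  The symbols $K$, $ku$ and $MU$ will denote the
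$p$-completions of periodic $K$-theory, connective $K$-theory and complex
cobordism.  We use the Bott class $\beta$ to identify $K^{2n}X$ with $K^0X$, and
we put $K(G)=K^0BG$.  The following facts come from Atiyah's completion
theorem~\cite{at}; see~\cite[Section 9]{st} for the $p$-adic form.
\begin{itemize}
 \item The ring $K(G)$ is the quotient of $\Zp\ot R(G)$ by
  $\bigcap_n\Zp\ot I^n$.  It is free of finite rank over $\Zp$, and $K^1BG=0$.
 \item Dually, $\widetilde{K}_0BG=0$, and $K_1BG$ is a finite sum of copies of
  $\Q_p/\Zp$.
 \item The skeletal filtration defines the $I$-adic topology on $K(G)$.
\end{itemize}

\begin{definition}
 We write $\Gm^n(G)$ for the image of $\Zp\ot\gm^nR(G)$ in $K(G)$, and $F^n(G)$
 for the ideal of classes that vanish on the $(2n-1)$-skeleton of $BG$.
 Equivalently, $F^n(G)$ is the image of $ku^{2n}BG$.  We write $\Om^n(G)$ for
 the image of $MU^{2n}BG$ under the Todd orientation $MU\to K$.
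\end{definition}

The Todd orientation factors through $ku$, and the map $MU_*\to ku_*$ is
surjective.  Up to signs and duality, it carries the Conner-Floyd Chern classes
of a representation $V$ to the elements $\gm^i(V-\dim V)$.  We therefore have
multiplicative filtrations
\[ \Gm^n(G)\sse\Om^n(G)\sse F^n(G), \]
all equal to $K(G)$ when $n\leq 0$.  The last fact in the list above gives
\begin{equation}\label{eq-cofinal}
 F^N(G)\sse I^nK(G)\sse\Gm^n(G) \qquad\text{for } N\gg n.
\end{equation}
The kernel of $\Zp\ot R(G)\to K(G)$ lies in $\Zp\ot\gm^nR(G)$.  As $\Zp$ is flat
and the skeleta of $BG$ can be taken to be finite, the preimage of $F^n(G)$ is
$\Zp\ot F^nR(G)$.  It follows that
\[ \Zp\ot\bigl(F^nR(G)/\gm^nR(G)\bigr)=F^n(G)/\Gm^n(G). \]
Thus Atiyah's conjecture for $G$ says that $F^*(G)=\Gm^*(G)$ for every prime
$p$.

\begin{lemma}\label{lem-transfer}
 If $H\leq G$ has index prime to $p$ and $F^*(H)=\Om^*(H)$, then
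 $F^*(G)=\Om^*(G)$.
\end{lemma}
\begin{proof}
 Both filtrations are natural for $p$-local stable maps, and the transfer makes
 $BG_+$ a $p$-local stable retract of $BH_+$.
\end{proof}

The next lemma is due to Atiyah.
\begin{lemma}\label{lem-chern}
 If $H^{\mathrm{even}}(G;\Z)$ is generated by Chern classes, then
 $F^*(G)=\Gm^*(G)$.
\end{lemma}
\begin{proof}
 In the Atiyah-Hirzebruch spectral sequence, $\gm^i(V-\dim V)$ is represented by
 $c_i(V)$.  The hypothesis therefore gives $F^n(G)=\Gm^n(G)+F^{n+1}(G)$ for all
 $n$.  Now iterate, and apply~\eqref{eq-cofinal}.
\end{proof}

\section{Modules over the Adams summand}\label{sec-modules}

Put $h=2p-2$, and let $E$ be the $p$-complete connective Adams summand (so
$E=ku$ when $p=2$).  We have $E_*=\Zp[v]$ with $|v|=h$.  There are maps
$E\to ku\to K$ of $E_\infty$ rings~\cite{mcst}, under which $v$ maps to
$\beta^{p-1}$, and $ku\simeq\bigvee_{s=0}^{p-2}\Sg^{2s}E$ as $E$-modules.

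Unless $v$ has been explicitly inverted, the word \emph{module} will mean an
$E$-module whose homotopy groups are bounded below and finitely generated over
$\Zp$ in each degree.  Smash products of modules are taken over $E$.  For a
module $M$ we write $E^n(M)$ for the group of homotopy classes of module maps
$M\to\Sg^nE$, and we define $ku^n(M)$ and $K^n(M)$ in the same way.  Thus
$E^*(E\wedge X_+)$ is the usual $E$-cohomology of a space $X$.

The \emph{weight} of an integer is its residue modulo $h$.  A module is
\emph{free} if it is a wedge of modules $\Sg^dE$; because of our finiteness
convention, this wedge is also a product.  It is even, odd or of weight $r$ if
all the integers $d$ are so.  A module is \emph{torsion} if its homotopy groups
are finite.  A \emph{$v$-equivalence} is a map that becomes an equivalence when
$v$ is inverted.  Such a map induces an isomorphism on $K^*(-)$.

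\begin{lemma}\label{lem-algebra}
 Let $A$ be a graded $E_*$-module that is bounded below and finite in each
 degree.  The following are equivalent:
 \begin{itemize}
  \item[(a)] $v$ acts injectively on $A$;
  \item[(b)] $A$ has a resolution of length at most one by free modules of
   finite type;
  \item[(c)] $\Ext^2_{E_*}(A,E_*)=0$.
 \end{itemize}
\end{lemma}
\begin{proof}
 The Koszul complex identifies $\Tor_2^{E_*}(\F_p,A)$ with the set of elements
 killed by both $p$ and $v$.  If~(a) holds then this vanishes, so the minimal
 resolution of $A$ has length at most one.  Clearly~(b) implies~(c).  If~(a)
 fails then $A$ contains a shifted copy of $\F_p=E_*/(p,v)$.  As $E_*$ has
 global dimension two, $\Ext^2(A,E_*)$ then maps onto $\Ext^2(\F_p,E_*)$, which
 is nonzero.
\end{proof}

If $M$ is torsion then $\Hom(\pi_*M,E_*)=0$.  The universal coefficient spectral
sequence~\cite[IV.4.1]{ekmm} therefore reduces to a natural exact sequence
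\begin{equation}\label{eq-uct}
 0\to\Ext^2_{E_*}(\pi_*M,E_*)\to E^*(M)\to\Ext^1_{E_*}(\pi_*M,E_*)\to 0.
\end{equation}
Here $\Ext^s$ of the part of $\pi_*M$ in weight $r$ contributes to the groups
$E^n(M)$ with $n$ of weight $r+s$.

\begin{definition}
 A module $P$ is \emph{basic} if it is torsion, its homotopy is concentrated in
 odd degrees, and $v$ acts injectively on $\pi_*P$.
\end{definition}

If $P$ is basic then we can realise a free resolution of $\pi_*P$ to get a
cofibre sequence
\begin{equation}\label{eq-res}
 \Sg^{-1}L_1\to P\to L_0,
\end{equation}
where $L_0$ and $L_1$ are even and free.  A map between free modules is
determined by its effect on homotopy, so the map $L_0\to L_1$ respects the
splitting by weights.  Thus~\eqref{eq-res} is a wedge, indexed by the even
weights $r$, of sequences in which $L_0$ and $L_1$ have weight $r$.

\begin{lemma}\label{lem-split}
 Let $M$ be a torsion module.  Suppose that $\pi_*M=A\oplus A'$ as
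 $E_*$-modules, where $A$ is concentrated in odd degrees, $v$ acts injectively
 on $A$, and $v^{-1}A'=0$.  Then there is a basic module $P$ and a
 $v$-equivalence $P\to M$ that identifies $\pi_*P$ with $A$.  Moreover, the map
 $E^*(M)\to E^*(P)$ is surjective.
\end{lemma}
\begin{proof}
 Realise a resolution of $A$ of length one by a map $\Sg^{-1}L_0\to\Sg^{-1}L_1$,
 and let $P$ be the cofibre.  The generators of $A$ give a map
 $\Sg^{-1}L_1\to M$.  This is null on $\Sg^{-1}L_0$, so it extends over $P$.
 The resulting map induces the inclusion of $A$ on homotopy, and so is a
 $v$-equivalence.  By~\eqref{eq-uct} we have $E^*(P)=\Ext^1(A,E_*)$, and
 $E^*(M)$ maps onto $\Ext^1(A\oplus A',E_*)$.
\end{proof}

We will use the next lemma to check that $v$ acts injectively, and also to find
generators for $E^*(M)$.

\begin{lemma}\label{lem-short}
 Let $M$ be a torsion module, and suppose we have cofibre sequences
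 \[ U\to M\to L \hspace{4em} B\to U\to V \]
 in which $L$ and $B$ are free.
 \begin{itemize}
  \item[(i)] Suppose that $L$ and $B$ are even and that $V$ is odd and free.
   Then $v$ acts injectively on $\pi_{\mathrm{odd}}M$, and the map
   $E^n(L)\to E^n(M)$ is surjective for all even $n$.
  \item[(ii)] Suppose that $p$ is odd, that $L$ has weight $r$, and that $B$ has
   weight $r-p$.  Suppose also that $V$ has a finite filtration whose quotients
   are free, with weights among $r-1,\dotsc,r-p+1$.  Then $v$ acts injectively
   on the part of $\pi_*M$ in weight $r-1$, and the map $E^n(L)\to E^n(M)$ is
   surjective for all $n$ of weight $r$.
 \end{itemize}
\end{lemma}
\begin{proof}
 Any map $M\to\Sg^nE$ is zero on homotopy, so it becomes null on the free module
 $B$.  Thus the map $E^*(M)\to E^*(B)$ is zero in both cases.

 In case~(i), the module $\pi_{\mathrm{odd}}U$ is the kernel of a map
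 $\pi_*V\to\pi_{*-1}B$ of free modules, so it is projective.  As $M$ is torsion
 we have an exact sequence
 \[ 0\to\pi_{*+1}L\to\pi_{\mathrm{odd}}U\to\pi_{\mathrm{odd}}M\to 0, \]
 and the first claim follows from Lemma~\ref{lem-algebra}.  If $n$ is even then
 $E^n(V)=0$, so $E^n(U)$ injects in $E^n(B)$.  Every element of $E^n(M)$
 therefore vanishes on $U$, and so comes from $L$.

 In case~(ii) we have $p<h$, so none of $r-1,\dotsc,r-p$ has weight $r$.  Thus
 $E^n(U)=0$ when $n$ has weight $r$, which proves the second claim.  For the
 same reason, none of $r,\dotsc,r-p+1$ has weight $r+1$.  If $n$ has weight
 $r+1$, it follows that $E^n(M/B)=0$, so $E^n(M)$ injects in $E^n(B)$, so
 $E^n(M)=0$.  The first claim now follows from~\eqref{eq-uct} and
 Lemma~\ref{lem-algebra}.
\end{proof}

\section{Tame groups}\label{sec-tame}

We regard $BG$ as a based space, so that $E\wedge BG$ is a torsion module and
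$E\wedge BG_+=E\vee(E\wedge BG)$.  For any module $P$ we put $P_+=E\vee P$.

\begin{definition}
 A \emph{model} for $G$ is a $v$-equivalence $P\to E\wedge BG$ such that $P$ is
 basic and the map $E^*(E\wedge BG)\to E^*(P)$ is surjective.  We say that $G$
 is \emph{tame} if it has a model.
\end{definition}

\begin{remark}\label{rem-model}
 Let $P$ be a model for $G$.  After adding a copy of $E$ to the last two terms
 of~\eqref{eq-res}, we get a cofibre sequence $\Sg^{-1}L_1\to P_+\to L_0$.  As
 $L_0$ is a product of suspensions of $E$, the surjectivity condition means that
 the second map factors as
 \[ P_+\to E\wedge BG_+\xra{a}L_0. \]
 Note also that each group $\pi_i(v^{-1}P)$ is a summand of $\widetilde{K}_iBG$,
 and so is a finite sum of copies of $\Q_p/\Zp$.
\end{remark}

\begin{lemma}\label{lem-generate}
 Let $P\to E\wedge BG$ be a $v$-equivalence with $P$ basic, and let
 $E\wedge BG_+\to N$ be a map of modules such that the composite
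 $E^*(N)\to E^*(P_+)$ is surjective.  Then $G$ is tame, and $F^n(G)$ is the
 image of $ku^{2n}(N)$ in $K(G)$.
\end{lemma}
\begin{proof}
 It is clear that $P$ is a model, and that the image lies in $F^n(G)$.  Given
 $x\in F^n(G)$, choose a lift $y\in ku^{2n}BG$.  As $ku$ is a finite wedge of
 suspensions of $E$, there is an element $z\in ku^{2n}(N)$ with the same
 restriction to $P_+$ as $y$.  The map $K(G)\to K^0(P_+)$ is an isomorphism, so
 $z$ maps to $x$.
\end{proof}

\begin{example}\label{eg-cyclic}
 Let $C$ be cyclic.  The reduced integral homology of $BC$ is concentrated in
 odd degrees, so the same is true of $\pi_*(E\wedge BC)$.  The integral
 cohomology is concentrated in even degrees, so the same is true of $E^*BC$.
 Using~\eqref{eq-uct} and Lemma~\ref{lem-algebra}, we deduce that $E\wedge BC$
 is basic.  Thus $C$ is tame.  We also have $F^*(C)=\Gm^*(C)$ by
 Lemma~\ref{lem-chern}.

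 The module $E\wedge BS_p$ is a retract of $E\wedge BC_p$, so it is basic as
 well.  The reduced $p$-local homology of $BS_p$ lies in degrees $kh-1$ with
 $k>0$.  We can therefore present $E\wedge BS_p$ as in~\eqref{eq-res} with $L_0$
 and $L_1$ of weight zero.
\end{example}

\section{Products and Abelian groups}\label{sec-abelian}

\begin{proposition}\label{prop-product}
 If $G$ and $G'$ are tame then so is $G\tm G'$, and
 \[ F^n(G\tm G')=\sum_{i+j=n}F^i(G)\cdot F^j(G'). \]
\end{proposition}
\begin{proof}
 Choose models $P$ and $P'$, and presentations of them as in~\eqref{eq-res}.
 The torsion module $M=P\wedge P'$ then satisfies the hypotheses of
 Lemma~\ref{lem-short}(i), with
 \[ L=L_0\wedge L'_0 \hspace{3em}
    V=\Sg^{-1}(L_1\wedge L'_0\vee L_0\wedge L'_1) \hspace{3em}
    B=\Sg^{-2}L_1\wedge L'_1.
 \]
 By smashing $P$ with the presentation of $P'$, we see that
 $\pi_{\mathrm{even}}M=\pi_*P\ot_{E_*}\pi_*P'$.  After inverting $v$, this is
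 the tensor product of a $p$-divisible module with a $p$-torsion module, so it
 vanishes.  Lemma~\ref{lem-split} now gives a basic module $Q$ and a
 $v$-equivalence $Q\to M$.  As $E^*(Q)$ is concentrated in even degrees, the
 composite $E^*(L)\to E^*(M)\to E^*(Q)$ is surjective.

 Now enlarge $L_0$ and $L'_0$ as in Remark~\ref{rem-model}.  We have maps
 \[ (P\vee P'\vee Q)_+\to P_+\wedge P'_+\to E\wedge B(G\tm G')_+
     \xra{a\wedge a'}L_0\wedge L'_0,
 \]
 to which Lemma~\ref{lem-generate} applies.  Thus $G\tm G'$ is tame, and
 $F^n(G\tm G')$ is the image of $ku^{2n}(L_0\wedge L'_0)$.

 An element of this last group is a possibly infinite $\Zp$-linear combination
 of terms $\beta^{i+j-n}e\tm e'$.  Here $i+j\geq n$, and $e$ and $e'$ are dual
 to cells of $L_0$ and $L'_0$ of dimensions $2i$ and $2j$.  Such a term maps
 into $F^i(G)\cdot F^j(G')$.  For any $N>n$ there are only finitely many terms
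 with $i+j<N$, and the sum of the others is divisible by $\beta^{N-n}$.  It
 follows that
 \[ F^n(G\tm G')\sse F^N(G\tm G')+\sum_{i+j=n}F^i(G)\cdot F^j(G'). \]
 As $R(G\tm G')=R(G)\ot R(G')$, the second summand contains $I^nK(G\tm G')$.
 By~\eqref{eq-cofinal}, it contains the first summand when $N$ is large.  The
 reverse inclusion holds because the filtration is multiplicative.
\end{proof}

\begin{theorem}\label{thm-abelian}
 If $G$ is a finite Abelian group then $F^nR(G)=\gm^nR(G)=I^n$ for all $n$.
\end{theorem}
\begin{proof}
 Fix $p$.  By Proposition~\ref{prop-product}, the class of tame groups with
 $F^*=\Gm^*$ is closed under products.  By Example~\ref{eg-cyclic}, it contains
 all cyclic groups.  It therefore contains $G$, whatever the value of $p$.
\end{proof}

\section{Wreath products}\label{sec-wreath}

\begin{theorem}\label{thm-wreath}
 Let $G$ be tame, and put $W=G\wr S_p$.  Then $W$ is tame.  If in addition
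 $F^*(G)=\Om^*(G)$, then $F^*(W)=\Om^*(W)$.
\end{theorem}

We need some preparation.  For any module $M$, let $D_jM=(M^{\wedge j})_{hS_j}$
be the extended power, formed over $E$.  We use the same notation for spectra,
and for modules over other $E_\infty$ rings; see~\cite{bmms,ekmm} for the
general theory.  Extended powers commute with extension of scalars.  In
particular they preserve $v$-equivalences, and
\[ D_p(E\wedge BG_+)=E\wedge BW_+. \]
We have $D_p(M'\vee M'')=\bigvee_jD_jM'\wedge D_{p-j}M''$.  More generally, a
cofibre sequence $M'\to M\to M''$ gives a finite filtration of $D_pM$ with
quotients $D_jM'\wedge D_{p-j}M''$.  Here $D_pM'$ is the subobject at the
bottom, and $D_pM''$ is the quotient at the top.  If $j<p$ then $D_jM$ is a
retract of $M^{\wedge j}$.

\begin{lemma}\label{lem-spheres}
 If $d$ is even then
 \[ D_p(\Sg^dE)\simeq\Sg^{pd}E\wedge(BS_p)_+ \hspace{4em}
    D_p(\Sg^{d-1}E)\simeq\Sg^{pd-h-1}E\wedge BS_p.
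 \]
\end{lemma}
\begin{proof}
 Let $\rho=1+\overline{\rho}$ be the real permutation representation of $S_p$.
 The extended power $D_p\Sph^d$ of a sphere is the Thom spectrum of $d\rho$ over
 $BS_p$.  This has a complex structure, so the first equivalence is a Thom
 isomorphism.

 The unit sphere $S(\overline{\rho})$ has isotropy groups of order prime to $p$,
 and its orbit space is a simplex.  Its homotopy orbit space is thus $p$-locally
 acyclic.  Smash the cofibre sequence
 $S(\overline{\rho})_+\to\Sph^0\to\Sph^{\overline{\rho}}$ with
 $\Sph^{(d-2)\rho+1}$ and take homotopy orbits.  We find that $D_p\Sph^{d-1}$ is
 $p$-locally the quotient of $\Sg D_p\Sph^{d-2}$ by its bottom cell.  The second
 equivalence follows from the first, because $p(d-2)+1=pd-h-1$.
\end{proof}

Now fix a model $P$ for $G$, and choose $L_0$, $L_1$ and $a$ as in
Remark~\ref{rem-model}.  We have $D_p(P_+)=E\vee M$, where the first summand is
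the bottom cell of $D_pE$, and $M$ is torsion.  There is a $v$-equivalence
$M\to E\wedge BW$.

The sequence $\Sg^{-1}L_1\to P_+\to L_0$ is a wedge of sequences indexed by the
even weights.  We can expand $D_p$ of this wedge, and collect the terms for
which the sum of the $p$ indices is $r$.  This gives a splitting
$M=\bigvee_rM_r$, indexed by the even weights, which is compatible with the
filtration of $D_p(P_+)$.

\begin{lemma}\label{lem-Mr}
 The element $v$ acts injectively on the part of $\pi_*M_r$ in weight $r-1$.  If
 $n$ has weight $r$, then the map $E^n(D_pL_0)\to E^n(M_r)$ is surjective.
\end{lemma}
\begin{proof}
 Let $Q_j$ be the part of $D_j(\Sg^{-1}L_1)\wedge D_{p-j}(L_0)$ with index $r$,
 omitting the bottom cell of $D_pE$ when $j=r=0$.  These are the filtration
 quotients of $M_r$.  By Lemma~\ref{lem-spheres} and Example~\ref{eg-cyclic},
 they have the following form.
 \begin{itemize}
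  \item The top quotient $Q_0$ is a wedge of a free module of weight $r$ and
   modules $\Sg^kE\wedge BS_p$ with $k$ of weight $r$.  It thus maps to a free
   module $L$ of weight $r$, with fibre free of weight $r-1$.
  \item For $0<j<p$, the module $Q_j$ is free of weight $r-j$.
  \item The bottom term $Q_p$ is a wedge of a free module $B'$ of weight $r-p$
   and modules $\Sg^kE\wedge BS_p$ with $k$ of weight $r-1$.  The wedge of the
   latter receives a map from a free module $B''$ of weight $r-2$, with cofibre
   free of weight $r-1$.
 \end{itemize}
 If $p$ is odd, we apply Lemma~\ref{lem-short}(ii) with $B=B'$.  If $p=2$, we
 take $B=B'\vee B''$.  The module $V$ is then built from odd free modules, so it
 is itself odd and free, and we can apply Lemma~\ref{lem-short}(i).  In both
 cases the map $M_r\to L$ factors through $D_pL_0$, which gives the second
 claim.
\end{proof}

\begin{lemma}\label{lem-Mr-local}
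 The homotopy of $v^{-1}M_r$ is concentrated in weight $r-1$.
\end{lemma}
\begin{proof}
 The ring $v^{-1}E_*$ has graded global dimension one, so $v^{-1}E$-modules are
 determined by their homotopy.  By Remark~\ref{rem-model}, the summand of
 $v^{-1}P$ with index $s$ is therefore the fibre of the rationalisation map of a
 finitely generated free $v^{-1}E$-module of weight $s$.  We obtain a finitely
 generated even free module $T$, and a map $v^{-1}P_+\to v^{-1}T_+$ that
 respects indices and has rational cofibre.  The filtration of extended powers
 shows that $v^{-1}D_p(P_+)\to v^{-1}D_p(T_+)$ also has rational cofibre.

 Let $N_r$ be the part of $v^{-1}D_p(T_+)$ with index $r$, again omitting the
 bottom cell.  As $M_r$ is torsion, $v^{-1}M_r$ is the fibre of the
 rationalisation map of $N_r$.  By Lemma~\ref{lem-spheres}, the module $N_r$ is
 the wedge of a free $v^{-1}E$-module of weight $r$ and a rationally trivial
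 module with homotopy in weight $r-1$.  Both summands contribute to the fibre in
 weight $r-1$ only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wreath}]
 By the last two lemmas we can apply Lemma~\ref{lem-split} to $M_r$, taking $A$
 to be the homotopy in weight $r-1$.  This gives a basic module $P'_r$ and a
 $v$-equivalence $P'_r\to M_r$.  The group $E^*(P'_r)$ is concentrated in weight
 $r$, so it is a quotient of the cohomology of the summand of $D_pL_0$ with
 index $r$.  If we put $P'=\bigvee_rP'_r$, then Lemma~\ref{lem-generate} applies
 to the maps
 \[ P'_+\to D_p(P_+)\to E\wedge BW_+\xra{D_pa}D_pL_0. \]
 Thus $W$ is tame, and $F^n(W)$ is the image of $ku^{2n}(D_pL_0)$.

 Now suppose that $F^*(G)=\Om^*(G)$, and consider an element $x\in F^n(W)$.
 Write $L_0=(E\wedge X)\vee L'$, where $X$ is a finite wedge of even spheres and
 $L'$ is highly connected.  The complement of $E\wedge D_pX$ in $D_pL_0$ is then
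 highly connected, so any class in $ku^{2n}$ of this complement is divisible by
 a high power of $\beta$.  By~\eqref{eq-cofinal}, such classes map into
 $\Om^n(W)$ if $X$ is large enough.  We may thus assume that $x$ is the image of
 $(D_pb)^*w$, where $b\colon E\wedge BG_+\to E\wedge X$ is the projection of $a$
 and $w\in ku^{2n}(D_pX)$.

 The spectrum $D_pX$ is $p$-locally a finite wedge of even spheres and retracts
 of complex Thom spectra over $BC_p$.  The map $MU^*BC_p\to ku^*BC_p$ is
 surjective, so $w$ lifts to a class $\widetilde{w}\in MU^{2n}(D_pX)$.  Next,
 the map $b$ consists of finitely many classes in groups $E^{2j}BG$, and their
 images in $K(G)$ lie in $F^j(G)=\Om^j(G)$.  We can therefore choose an
 $MU$-module map $\widetilde{b}\colon MU\wedge BG_+\to MU\wedge X$ such that $b$
 and $\widetilde{b}$ become homotopic after extending scalars to $K$.  The Todd
 orientation is an $E_\infty$ map~\cite{jo}, so $D_pb$ and $D_p\widetilde{b}$
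 also become homotopic over $K$.  It follows that $x$ is the image of
 $(D_p\widetilde{b})^*\widetilde{w}\in MU^{2n}BW$.
\end{proof}

\begin{corollary}\label{cor-wreath}
 If $A$ is a finite Abelian group and $m\geq 1$, then
 $F^*(A\wr S_m)=\Om^*(A\wr S_m)$ at every prime.  In particular,
 $F^*(S_m)=\Om^*(S_m)$.
\end{corollary}
\begin{proof}
 Put $W_0=A$ and $W_{j+1}=W_j\wr S_p$.  The proof of Theorem~\ref{thm-abelian}
 shows that $W_0$ is tame with $F^*=\Om^*$.  By Theorem~\ref{thm-wreath} and
 Proposition~\ref{prop-product}, the same is true of any product of the groups
 $W_j$.  If $m=\sum_jm_jp^j$ with $0\leq m_j<p$, then $\prod_jW_j^{m_j}$ has
 index prime to $p$ in $A\wr S_m$.  Now use Lemma~\ref{lem-transfer}.
\end{proof}

\section{General linear groups}\label{sec-GL}

In this section $p$ is odd and $q$ is a prime power coprime to $p$.  We put
$G=\GL_m(\F_q)$.  The Brauer lift of the standard representation is a virtual
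complex representation of $G$, which gives a map $BG\to BU$.  We will use the
following two results.
\begin{itemize}
 \item For every $s>0$, the Morava $K$-theory $K(s)^*BG$ is concentrated in even
  degrees and is a quotient of $K(s)^*BU$.  This is due to Tanabe~\cite{ta}.
 \item Let $X\to Y$ be a map of spaces of finite type whose Morava $K$-theories
  are concentrated in even degrees.  If it induces a surjection on $K(s)^*$ for
  all $s>0$, then it induces a surjection on $p$-complete Brown-Peterson
  cohomology.  This is due to Ravenel, Wilson and
  Yagita~\cite[Theorem 1.17]{rwy}.
\end{itemize}

\begin{theorem}\label{thm-GL}
 We have $F^*(\GL_m(\F_q))=\Gm^*(\GL_m(\F_q))$.
\end{theorem}
\begin{proof}
 Let $d$ be the order of $q$ modulo $p$, let $p^e$ be the $p$-part of $q^d-1$,
 and put $k=\lfloor m/d\rfloor$.  The $p$-part of $|G|$ is the same as the
 $p$-part of $p^{ek}k!$.  The subgroup $\F_{q^d}^\tm\wr S_k$ thus has index
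 prime to $p$ in $G$.  Corollary~\ref{cor-wreath} and Lemma~\ref{lem-transfer}
 now give $F^n(G)=\Om^n(G)$.

 As $MU$ is a product of suspensions of the $p$-complete Brown-Peterson
 spectrum, the quoted results show that $MU^{2n}BU\to MU^{2n}BG$ is surjective.
 An element of $MU^{2n}BU$ is a power series in Chern classes, in which every
 monomial has degree at least $2n$.  Each monomial maps into $\Gm^n(G)$.
 By~\eqref{eq-cofinal}, so does the sum of all terms of sufficiently high
 degree.  Thus $\Om^n(G)=\Gm^n(G)$.
\end{proof}

\section{Symmetric groups at odd primes}\label{sec-sym-odd}

\begin{theorem}\label{thm-sym-odd}
 For all $m$ and $n$, the quotient $F^nR(S_m)/\gm^nR(S_m)$ is a finite
 $2$-group.
\end{theorem}

Let $p$ be odd, and choose a prime $q$ that generates $(\Z/p^2)^\tm$.
Permutation matrices give a map $e\colon BS_\infty\to B\GL_\infty(\F_q)$.  After
applying the plus construction and localising at $p$, this becomes the
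projection in the splitting
\[ Q_0S^0\simeq J\tm\operatorname{Cok}J \]
of Sullivan and Tornehave~\cite[Chapter VIII]{ma}.  Hodgkin and Snaith showed
that $\operatorname{Cok}J$ is $K$-acyclic~\cite{hosn}.  The plus construction
does not change the suspension spectrum, so we have the first two of the
following facts.  The third is the stable splitting of $BS_\infty$, for which
see~\cite{kapr,cmt}.
\begin{itemize}
 \item There is a $p$-local stable map $s\colon B\GL_\infty(\F_q)\to BS_\infty$
  with $es=1$.
 \item The map $e^*$ is an isomorphism in $K$-theory, so $(se)^*=1$ on
  $K^0BS_\infty$.
 \item The inclusion $i\colon BS_m\to BS_\infty$ has a stable retraction $r$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-sym-odd}]
 We must show that $F^n(S_m)=\Gm^n(S_m)$ for $p$ odd and $n>0$.  Let
 $t\colon BS_m\to B\GL_m(\F_q)$ and
 $j\colon B\GL_m(\F_q)\to B\GL_\infty(\F_q)$ be the evident maps, so $jt=ei$.
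 Given $x\in F^n(S_m)$, put $y=(rsj)^*x$.  Stable maps preserve the filtration
 $F^*$, so $y$ lies in $F^n(\GL_m(\F_q))$.  This is the same as
 $\Gm^n(\GL_m(\F_q))$ by Theorem~\ref{thm-GL}.  The map $t$ comes from a
 homomorphism of groups, so $t^*y\in\Gm^n(S_m)$.  On the other hand,
 \[ t^*y=(rsei)^*x=i^*(se)^*r^*x=x. \qedhere \]
\end{proof}

\section{Symmetric groups at the prime two}\label{sec-two}

The filtration $\gm^*$ is preserved by every homomorphism of augmented
$\lambda$-rings, whether or not it comes from a map of classifying spaces.  We
use this to bound $\gm^3R(G)$ from above.  We write $Q_8$ for the quaternion
group, and $H$ for its irreducible representation of degree two.

\begin{lemma}\label{lem-fake}
 Let $D\leq G$ be dihedral of order eight, and suppose that the four noncentral
 involutions of $D$ are conjugate in $G$.  Let $t\in D$ have order four.  For
 $\chi\in R(G)$, define a class function $f(\chi)$ on $Q_8$ by
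 \[ f(\chi)(g)=\begin{cases}
     \chi(1)   & \text{ if } g=1 \\
     \chi(t^2) & \text{ if } g=-1 \\
     \chi(t)   & \text{ if $g$ has order four. }
    \end{cases}
 \]
 Then $f$ is a homomorphism $R(G)\to R(Q_8)$ of augmented $\lambda$-rings, and
 the multiplicity of $H$ in $f(\chi)$ is $(\chi(1)-\chi(t^2))/4$.
\end{lemma}
\begin{proof}
 Put $a=\chi(1)$ and $b=\chi(t^2)$ and $c=\chi(t)$.  These are integers, because
 the characters of $D$ are integer valued.  In $\chi|_D$, the irreducible
 character of degree two has multiplicity $(a-b)/4$.  A linear character sending
 $t$ to $-1$ takes opposite values on the two classes of noncentral involutions,
 on which $\chi$ is constant, so it has multiplicity $(a+b-2c)/8$.  These two
 numbers are therefore integers.

 In $f(\chi)$, the multiplicity of $H$ is $(a-b)/4$.  Each nontrivial linear
 character has multiplicity $(a+b-2c)/8$, and the trivial character has
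 multiplicity $(a+b-2c)/8+c$.  Thus $f(\chi)\in R(Q_8)$.

 It is clear that $f$ is a ring map that preserves degrees.  It commutes with
 the Adams operations, because $t^3$ is conjugate to $t$.  The ring $R(Q_8)$ is
 torsion-free, so Newton's identities show that $f$ also commutes with exterior
 powers.
\end{proof}

\begin{proposition}\label{prop-fail}
 Let $G$, $D$ and $t$ be as in Lemma~\ref{lem-fake}.  Suppose that $G$ has a
 representation $V$ for which $(\chi_V(1)-\chi_V(t^2))/4$ is odd, and that
 $H^4(G;\Z)$ has no element of order eight.  Then $\gm^3R(G)\neq F^3R(G)$.
\end{proposition}
\begin{proof}
 Put $d=\dim V$ and $z=(V-d)-(\det V-1)$.  As
 $\det V=\sum_{i\geq 0}\gm^i(V-d)$, we have $z\in\gm^2R(G)\sse F^2R(G)$.  The
 group $F^2R(G)/F^3R(G)$ is a subquotient of $H^4(G;\Z)$, so $4uz\in F^3R(G)$
 for some odd integer $u$.

 The group $Q_8$ acts freely on the unit sphere of $H$, so $H^4(Q_8;\Z)$ is
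 cyclic of order eight, generated by $c_2(H)$.  We also have $c_1(H)=0$.  Now
 $f(z)$ is the sum of an odd multiple of $H$ and an integer combination of
 linear characters, and the first Chern classes of the latter are killed by two.
 It follows that $c_2(f(z))$ has order eight.  As $f(z)\in\gm^2R(Q_8)$ we have
 $c_1(f(z))=0$, so
 \[ c_2(f(4uz))=4u\,c_2(f(z))\neq 0. \]
 This means that $f(4uz)\not\in F^3R(Q_8)$.  However, we have
 $f(\gm^3R(G))\sse\gm^3R(Q_8)\sse F^3R(Q_8)$, so $4uz\not\in\gm^3R(G)$.
\end{proof}

\begin{theorem}\label{thm-sym}
 Atiyah's conjecture holds for $S_m$ if and only if $m\leq 5$.  For $m\geq 6$ we
 have $\gm^3R(S_m)\neq F^3R(S_m)$.
\end{theorem}
\begin{proof}
 Suppose first that $m\geq 6$.  Let $D$ be generated by $t=(1234)(56)$ and
 $(13)(56)$.  This is dihedral of order eight, and each of its involutions is a
 product of two disjoint transpositions.  If $V$ is the permutation
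 representation on $m$ points, then $\chi_V(1)-\chi_V(t^2)=4$.

 The groups $S_6$ and $S_7$ have Sylow $2$-subgroups isomorphic to $D\tm C_2$.
 The integral cohomology of $D$ is killed by four in positive
 degrees~\cite{ev}, and the same follows for $D\tm C_2$ by the K\"unneth
 theorem.  Thus $H^4(S_6;\Z)$ and $H^4(S_7;\Z)$ have no element of order eight.
 By Nakaoka's stability theorem~\cite{na}, the group
 $H^4(S_m;\Z)=\Hom(H_3(S_m;\Z),\Q/\Z)$ is independent of $m$ for $m\geq 7$.  We
 can therefore apply Proposition~\ref{prop-fail}.

 Now suppose that $m\leq 5$.  By Theorem~\ref{thm-sym-odd}, we need only
 consider $p=2$.  The even integral cohomology of $S_m$ is generated by Chern
 classes when $m$ is $1$, $2$ or $4$, the last case being a result of
 Thomas~\cite{th}.  Lemma~\ref{lem-chern} covers these cases.

 If $m$ is $3$ or $5$ then $S_{m-1}$ has odd index in $S_m$, so the restriction
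 map $K(S_m)\to K(S_{m-1})$ is injective.  The character tables show that
 $R(S_m)\to R(S_{m-1})$ is surjective, so $\Gm^n(S_m)$ maps onto
 $\Gm^n(S_{m-1})=F^n(S_{m-1})$.  As $F^n(S_m)$ maps injectively to this same
 group, we must have $F^n(S_m)=\Gm^n(S_m)$.
\end{proof}

\begin{remark}
 Corollary~\ref{cor-wreath} is valid for $p=2$.  The element $4uz$ therefore
 comes from $MU^6BS_m$, and the failure of the conjecture lies entirely in the
 inclusion $\Gm^*(S_m)\sse\Om^*(S_m)$.
\end{remark}

\end{document}
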